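\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Mogilnykh--Valyuzhenich theorem\\
on equitable 2-partitions of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mogilnykh and Valyuzhenich proved that an equitable 2-partition of the Hamming graph $H(n,q)$ with the second eigenvalue and at least four essential coordinates comes from one of two constructions. We give a short, self-contained proof. The indicator function of a cell is a sum of functions of two coordinates, and so defines a graph on the coordinates. If this graph is a star, we read off the first construction. If it has two disjoint edges, a single binary subcube forces the second. The same argument applies to all Boolean functions of degree two, and shows that their maximum number of essential coordinates is $\max\{4,q+1\}$.
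\end{abstract}

\section{The theorem}

Let $Q$ be a set of size $q\ge2$. The Hamming graph $H(n,q)$ has vertex set $Q^n$, and two words are adjacent if they differ in exactly one coordinate. Its eigenvalues are $\lambda_k=n(q-1)-kq$ for $0\le k\le n$. A partition $(C_1,C_2)=(C,\overline C)$ of $Q^n$ into two nonempty cells is \emph{equitable} if every vertex of $C_i$ has the same number $S_{ij}$ of neighbours in $C_j$. Its eigenvalues are those of the matrix $(S_{ij})$, namely $\lambda_0$ and $S_{11}-S_{21}$. A coordinate is \emph{essential} if the indicator function $\mathbf 1_C$ depends on it. The partition is \emph{reduced} if all coordinates are essential.

Here are the two constructions of \cite{MV}, written as formulas.

\medskip\noindent
\textbf{Construction A (permutation switching).}
Partition $Q$ into nonempty sets $A_2,\dots,A_n$, and let $0<\rho<1$. Take a matrix $M\colon Q\times Q\to\{0,1\}$ such that every row and every column of each submatrix $A_j\times Q$ has mean $\rho$. Put
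\[
\mathbf 1_C(x)=M(x_1,x_j)\qquad\text{when }x_1\in A_j.
\]

\noindent
\textbf{Construction B (alphabet lifting of two induced 8-cycles).}
Let $n=4$, let $q$ be even, and let $s_1,\dots,s_4\colon Q\to\{\pm1\}$ have mean zero. Put $C=\{x:\Phi(s_1(x_1),\dots,s_4(x_4))=1\}$, where
\[
\Phi(t_1,t_2,t_3,t_4)=\tfrac12\,(t_1t_2+t_2t_3+t_3t_4-t_4t_1).
\]
On $\{\pm1\}^4$, the function $\Phi$ equals $1$ on the eight sequences with at most one sign change and $-1$ on the other eight. These are the two induced 8-cycles of \cite{MV}, whose binary words $y$ correspond to $t=((-1)^{y_1},(-1)^{y_2},-(-1)^{y_4},(-1)^{y_3})$. Permuting the symbols in each coordinate makes the four maps $s_i$ equal, as they are in \cite{MV}.

\medskip
The main theorem of \cite{MV} says that, up to automorphisms, the reduced equitable 2-partitions with eigenvalue $\lambda_2$ are those of $H(2,q)$ and $H(3,q)$, together with these two constructions. We prove it in the following form.

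\begin{theorem}[Mogilnykh and Valyuzhenich]\label{main}
Let $n\ge4$ and $q\ge2$. A 2-partition of $H(n,q)$ is reduced and equitable with eigenvalue $\lambda_2$ if and only if, after a permutation of the coordinates, it is given by Construction A or Construction B.
\end{theorem}

\paragraph{Previous work.}
Meyerowitz \cite{Mey} settled the case of $\lambda_1$. For $\lambda_2$, Mogilnykh, Taranenko and Vorob'ev \cite{MTV} determined the possible parameters when $n=3$, and relied on Theorem~\ref{main} for larger $n$. For $q=2$, all Boolean functions of degree two are known \cite{CCCS}; see also \cite{Fil}.

The only earlier proof of Theorem~\ref{main} for general $q$ that I know of is the original one. It first classifies the $\{0,\pm1\}$-valued $\lambda_1$-eigenfunctions, by induction, into ``strings'' and ``crosses''. From a cross and a further essential coordinate it reconstructs a 4-cube vertex by vertex, finds the matrix $(S_{ij})$ by inequalities on numbers of neighbours, and extends the reconstruction to obtain Construction B. A further case analysis of the slices of $\mathbf 1_C$, followed by double counting, gives Construction A.

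\paragraph{What is new.}
The proof below needs neither the classification of strings and crosses nor the counting arguments, and it uses no outside result. It rests on one new statement, Proposition~\ref{rigid}: a Boolean function of degree two in which two disjoint pairs of coordinates interact is a lifting of $\Phi$. Since this does not assume equitability, we also obtain a structure theorem for all Boolean functions of degree two (Corollary~\ref{all}).

Two standard tools are borrowed. Taking differences of parallel slices is the method of \cite{V17}, also used in \cite{MV}. Lemma~\ref{cube} is the familiar combination of granularity of Fourier coefficients and Parseval's identity; see \cite[Chapter~1]{OD}.

\section{Two disjoint edges force $\Phi$}

Let $X=X_1\times\dots\times X_n$, where each $X_i$ is a finite set with at least two elements. Call a real function on $X$ \emph{additive} if it is a sum of functions of one coordinate each. Call it \emph{quadratic} (of degree at most two) if it has the form
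\[
F(x)=\sum_{i<j}F_{ij}(x_i,x_j).
\]
The \emph{graph of $F$} has vertices $1,\dots,n$, and $ij$ is an edge if $F_{ij}$ is not additive. Fixing all coordinates except $i$ and $j$ turns $F$ into $F_{ij}$ plus an additive function. So the graph depends only on $F$, and both ends of an edge are essential.

Write $F_{i\to c}$ for the \emph{slice} of $F$ obtained by fixing $x_i=c$. Any difference $F_{i\to c}-F_{i\to b}$ is additive, because the summands that do not involve $x_i$ cancel.

On the cube $\{\pm1\}^m$, the monomials $\prod_{i\in I}t_i$ form an orthonormal basis with respect to the uniform average. The additive and quadratic functions there are those whose terms have degree at most one and at most two, respectively.

\begin{lemma}\label{cube}
Let $g\colon\{\pm1\}^m\to\{\pm1\}$ be quadratic with at least two nonzero terms. Then it has exactly four, and $g=\frac12(p_1+p_2+p_3+p_4)$, where the $p_k$ are monomials with signs and $p_1p_2p_3p_4=-1$.
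\end{lemma}

\begin{proof}
Write $(1+g)/2$ as a multilinear polynomial of degree at most two in the variables $z_i=(1+t_i)/2\in\{0,1\}$. Evaluating at the points with at most two nonzero $z_i$ shows that its coefficients are integers. So $g$ is an integer combination of $1$, $2z_i$ and $2z_iz_j$, and its coefficients in the variables $t_i$ lie in $\frac12\mathbb Z$. Their squares sum to the mean of $g^2$, which is $1$. Hence exactly four are nonzero, each equal to $\pm\frac12$. Finally, four signs with sum $\pm2$ have product $-1$.
\end{proof}

We need two properties of $\Phi$. The first is the cyclic symmetry $\Phi(t_1,t_2,t_3,t_4)=\Phi(t_2,t_3,t_4,-t_1)$. The second is that
\begin{equation}\label{two}
\text{$\Phi$ remains nonconstant when any two variables are fixed.}
\end{equation}
Indeed, fixing $t_1,t_2$ leaves the term $\frac12t_3t_4$ intact, fixing $t_2,t_4$ leaves $\pm t_1$ or $\pm t_3$, and the symmetry covers the other pairs.

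\begin{proposition}\label{rigid}
Let $F\colon X\to\{\pm1\}$ be quadratic, and suppose that its graph has two disjoint edges. Then, after a permutation of the coordinates,
\[
F(x)=\Phi\bigl(s_1(x_1),s_2(x_2),s_3(x_3),s_4(x_4)\bigr)
\]
for some surjections $s_i\colon X_i\to\{\pm1\}$.
\end{proposition}

\begin{proof}
We regard $\Phi$ as a function of $t_1,\dots,t_n$ that ignores $t_i$ for $i>4$.

\smallskip
\emph{Step 1: $F$ equals $\Phi$ on some binary subcube.}
Let $12$ and $34$ be edges. The function $F_{12}$ is non-additive on some $2\times2$ rectangle, since otherwise $F_{12}(a,b)=F_{12}(a,b_0)+F_{12}(a_0,b)-F_{12}(a_0,b_0)$ for fixed $a_0,b_0$ and all $a,b$. The same holds for $F_{34}$. We can therefore choose two symbols in each $X_i$, and name them $+1$ and $-1$, so that both $t_1t_2$ and $t_3t_4$ occur in the restriction of $F$ to $\{\pm1\}^n$.

By Lemma~\ref{cube}, exactly two other monomials occur, and their product is $t_1t_2t_3t_4$. After exchanging coordinates $3$ and $4$ if necessary, they are $t_2t_3$ and $t_4t_1$. By exchanging the names $\pm1$ in $X_2,X_3,X_4$ in turn as needed, we make the coefficients of $t_1t_2$, $t_2t_3$, $t_3t_4$ positive. By the lemma, the fourth coefficient is then negative. Thus $F=\Phi$ on $\{\pm1\}^n$.

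\smallskip
\emph{Step 2: for every $i$ and every $c\in X_i$ there is $s_i(c)\in\{\pm1\}$ such that}
\begin{equation}\label{slice}
F_{i\to c}=\Phi_{i\to s_i(c)}\quad\text{on }\{\pm1\}^{n-1}.
\end{equation}
Let $h$ be the restriction of $F_{i\to c}$ to $\{\pm1\}^{n-1}$. Since $F_{i\to c}-F_{i\to+1}$ is additive, $h$ has the same terms of degree two as $\Phi_{i\to+1}$. If $i>4$, there are four such terms, so Lemma~\ref{cube} gives $h=\Phi$, and we put $s_i(c)=1$. If $i=1$, the lemma gives
\[
h=\tfrac12(t_2t_3+t_3t_4+p+p'),\qquad pp'=-t_2t_4,
\]
where $p,p'$ are signed monomials of degree at most one. Hence $p+p'=\pm(t_2-t_4)$, that is, $h=\Phi_{1\to\pm1}$. The cases $i=2,3,4$ follow by the cyclic symmetry. For $i\le4$ we have $s_i(\pm1)=\pm1$, so $s_i$ is surjective.

\smallskip
\emph{Step 3: $F_{i\to c}=F_{i\to s_i(c)}$ everywhere.}
Put $b=s_i(c)$. The difference $D=F_{i\to c}-F_{i\to b}$ is additive and vanishes on $\{\pm1\}^{n-1}$, so
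\[
D=\sum_{j\ne i}d_j(x_j)\qquad\text{with }d_j(+1)=d_j(-1)=0.
\]
Take any $j\ne i$ and $u\in X_j$. Fix $x_j=u$ and let the remaining $n-2$ coordinates range over $\{\pm1\}$. On this set, $D$ is the constant $d_j(u)$. On the same set, by \eqref{slice} applied to $j$ and $u$, the slice $F_{i\to b}$ equals $\Phi$ with $t_i=b$ and $t_j=s_j(u)$ fixed. By \eqref{two}, it takes both values $\pm1$. So $1+d_j(u)$ and $-1+d_j(u)$ are both values of $F_{i\to c}$, which forces $d_j(u)=0$. Thus $D=0$.

\smallskip
By Step 3, we may replace each $x_i$ in turn by $s_i(x_i)$ without changing $F(x)$. Step 1 now gives the result.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Call a function on $Q\times Q$ \emph{centred} if all its row sums and column sums are zero. We first recall the standard description of equitability.

\begin{lemma}\label{eq}
A 2-partition $(C,\overline C)$ is equitable with eigenvalue $\lambda_2$ if and only if $f=\mathbf 1_C$ has the form
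\begin{equation}\label{dec}
f(x)=\rho+\sum_{i<j}f_{ij}(x_i,x_j)
\end{equation}
with $\rho$ constant and all $f_{ij}$ centred.
\end{lemma}

\begin{proof}
Let $T$ be the adjacency operator, so that $(Tf)(x)$ is the number of neighbours of $x$ in $C$. The partition is equitable with $S_{11}-S_{21}=\lambda_2$ exactly when $(T-\lambda_2)f$ is constant. Since $(T-\lambda_2)1=2q$, this means that $(T-\lambda_2)(f-\rho)=0$ for some constant $\rho$.

The space of functions on $Q^n$ is spanned by the products $u_1(x_1)\cdots u_n(x_n)$ in which each $u_i$ is either identically $1$ or has sum zero. If exactly $k$ factors have sum zero, $T$ multiplies the product by $(n-k)(q-1)-k=\lambda_k$. So the $\lambda_2$-eigenspace is spanned by the products with $k=2$. It therefore consists of the sums of centred functions $f_{ij}(x_i,x_j)$.
\end{proof}

We also use the following observation:
\begin{equation}\label{three}
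\text{a sum of two nonconstant functions of disjoint sets of variables takes at least three values.}
\end{equation}
Indeed, $\alpha<\alpha'$ and $\beta<\beta'$ give $\alpha+\beta<\alpha'+\beta<\alpha'+\beta'$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let the partition be reduced and equitable with eigenvalue $\lambda_2$, and write $f=\mathbf 1_C$ as in \eqref{dec}. Then $\rho$ is the mean of $f$, so $0<\rho<1$. A centred additive function is zero, so $ij$ is an edge of the graph of $f$ exactly when $f_{ij}\ne0$. As the partition is reduced, this graph has no isolated vertex.

\smallskip
\emph{Case 1: there are two disjoint edges.}
By Proposition~\ref{rigid}, we may assume $2f-1=\Phi(s_1(x_1),\dots,s_4(x_4))$, and hence $n=4$. Let $\mu_i$ be the mean of $s_i$. Averaging over all coordinates except $x_1$ and using \eqref{dec}, we get
\[
\Phi(s_1(x_1),\mu_2,\mu_3,\mu_4)=2\rho-1\qquad\text{for all }x_1.
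\]
Since $s_1$ is nonconstant, $\mu_2-\mu_4=0$. Doing the same with $x_2$, $x_3$, $x_4$ in place of $x_1$ gives $\mu_1+\mu_3=\mu_2+\mu_4=\mu_3-\mu_1=0$. So all $\mu_i$ vanish, $q$ is even, and we have Construction B.

\smallskip
\emph{Case 2: any two edges meet.}
Then the edges form a triangle or a star. Since $n\ge4$ and no vertex is isolated, they form a star on all $n$ vertices, say with centre $1$. Thus
\[
f(a,x_2,\dots,x_n)=\rho+\sum_{j=2}^n f_{1j}(a,x_j).
\]
Fix $a$. Each row $f_{1j}(a,\cdot)$ has sum zero, so it is zero or nonconstant. By \eqref{three}, at most one of these rows is nonzero. At least one is nonzero, since $\rho\notin\{0,1\}$. Hence the nonempty sets $A_j=\{a:f_{1j}(a,\cdot)\ne0\}$ partition $Q$.

For $a\in A_j$ put $M(a,b)=\rho+f_{1j}(a,b)$. Then $f(x)=M(x_1,x_j)$ when $x_1\in A_j$, so $M$ is a $0/1$ matrix. Since $f_{1j}$ is centred and vanishes outside $A_j\times Q$, every row and column of the submatrix $A_j\times Q$ of $M$ has mean $\rho$. This is Construction A.

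\smallskip
\emph{Converse.}
Construction A has the form \eqref{dec} with $f_{1j}(a,b)=\mathbf 1_{A_j}(a)\,(M(a,b)-\rho)$. Construction B has this form with $\rho=\frac12$, because the products $s_i(x_i)s_j(x_j)$ are centred. Their graphs are a spanning star and a 4-cycle, so every coordinate is essential. Lemma~\ref{eq} completes the proof.
\end{proof}

\section{A by-product: all Boolean functions of degree two}

\begin{corollary}\label{all}
Every quadratic function $F\colon X_1\times\dots\times X_n\to\{\pm1\}$ satisfies at least one of the following.
\begin{enumerate}
\item $F$ depends on at most three coordinates.
\item For some $i$, every slice $F_{i\to c}$ depends on at most one coordinate.
\item After a permutation of the coordinates, $F=\Phi(s_1(x_1),\dots,s_4(x_4))$ with $s_i\colon X_i\to\{\pm1\}$.
\end{enumerate}
Consequently, the largest number of essential coordinates of a Boolean function of degree two over an alphabet of size $q$ is $R_{2,q}=\max\{4,q+1\}$.
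\end{corollary}

\begin{proof}
If the graph of $F$ has two disjoint edges, Proposition~\ref{rigid} gives the third alternative. If all edges contain some vertex $i$, then every slice $F_{i\to c}$ is additive, and \eqref{three} gives the second. Otherwise the edges form a triangle, say on $1,2,3$. Then $F=g(x_1,x_2,x_3)+h(x_4,\dots,x_n)$ with $g$ nonconstant, so $h$ is constant by \eqref{three}.

It follows that $R_{2,q}\le\max\{4,q+1\}$. A lifting of $\Phi$ by surjections $s_i$ has four essential coordinates. For $Q=\{1,\dots,q\}$, the Boolean function $\sum_{a=1}^q\mathbf 1[x_{q+1}=a]\,\mathbf 1[x_a=1]$ has $q+1$.
\end{proof}

For comparison, the bound $R_{2,2}\le4$ is a case of the Nisan--Szegedy theorem \cite{NS}. For $q\ge3$, Valyuzhenich \cite{V26} gives the same lower bound $q+1$, and his recursion for general degree yields $R_{2,q}\le q+16$.

\begin{thebibliography}{9}

\bibitem{CCCS}
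P.~Camion, C.~Carlet, P.~Charpin, N.~Sendrier,
On correlation-immune functions,
in \emph{Advances in Cryptology, CRYPTO '91}, Lecture Notes in Comput. Sci. 576, Springer, 1992, 86--100.

\bibitem{Fil}
Y.~Filmus,
Quadratic Boolean functions on the cube,
manuscript, March 2022.

\bibitem{Mey}
A.~Meyerowitz,
Cycle-balance conditions for distance-regular graphs,
\emph{Discrete Math.} 264 (2003), 149--165.

\bibitem{MTV}
I.~Mogilnykh, A.~Taranenko, K.~Vorob'ev,
Completely regular codes with covering radius 1 and the second eigenvalue in 3-dimensional Hamming graphs,
\emph{Discrete Math.} 348 (2025), 114296; arXiv:2403.02702.

\bibitem{MV}
I.~Mogilnykh, A.~Valyuzhenich,
Equitable 2-partitions of the Hamming graphs with the second eigenvalue,
\emph{Discrete Math.} 343 (2020), 112039; arXiv:1903.12333.

\bibitem{NS}
N.~Nisan, M.~Szegedy,
On the degree of Boolean functions as real polynomials,
\emph{Comput. Complexity} 4 (1994), 301--313.

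\bibitem{OD}
R.~O'Donnell,
\emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{V17}
A.~Valyuzhenich,
Minimum supports of eigenfunctions of Hamming graphs,
\emph{Discrete Math.} 340 (2017), 1064--1068.

\bibitem{V26}
A.~Valyuzhenich,
An upper bound on the number of relevant variables in a bounded degree Boolean function on the Hamming graph,
arXiv:2609.12540, 2026.

\end{thebibliography}
\end{document}
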